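\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Isomorphisms of the groups $\GL_3$ and of unitary groups

\medskip

over associative rings without $1/2$}

\bigskip\bigskip

{\bf Abstract.}
\end{center}

We describe the isomorphisms $\GL_3(R)\to\GL_m(S)$, $m\geqslant2$, for arbitrary associative rings $R$ and $S$. On the elementary subgroup each of them is a composition of a standard isomorphism and an explicit exceptional one. The exceptional factor is trivial unless $m=3$ and $R$ maps onto~$\F_2$. This completes the solution of the isomorphism problem for general linear groups of degree at least three. We also show that for hyperbolic unitary groups over rings without $1/2$ the standard description fails in every rank.

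\section*{Introduction}

Let $R$ and $S$ be associative rings with~$1$. The isomorphism problem for linear groups asks when $\GL_n(R)\cong\GL_m(S)$, and whether every such isomorphism is induced, on the elementary subgroup $E_n(R)$, by isomorphisms and anti-isomorphisms of matrix rings. Here we solve it for $n=3$ with no restriction on the rings.

The problem goes back to O.~Schreier and B.\,L.~van der Waerden~\cite{SW}, who treated fields. For arbitrary rings containing $1/2$ and $n,m\geqslant3$ it was solved by I.\,Z.~Golubchik and A.\,V.~Mikhalev~\cite{GM} and by E.\,I.~Zelmanov~\cite{Z}. For $n,m\geqslant4$ the assumption on $2$ was removed by Golubchik~\cite{G}; see also V.\,M.~Petechuk~\cite{P2}. For $n=m=2$ no such description holds, even over polynomial rings~\cite{R}.

In degree three, nonstandard automorphisms over some commutative rings without $1/2$ were found by Petechuk~\cite{P1}, and isomorphisms over commutative rings were described by Fuan Li and Zunxian Li~\cite{LL}. As far as we know, the case of general associative rings has remained open. We prove that the whole deviation from the standard description is measured by one central element $\eps\in R$. It satisfies $\eps^2=0$ and $\eps r^2=\eps r$ for all~$r$, and its effect is to replace the addition of $R$ by $r+s+\eps rs$.

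Isomorphisms of isotropic unitary groups over associative rings with $1/2$ were described in~\cite{GMU}. The invertibility of $2$ is also assumed in the recent work~\cite{BM} on twisted Chevalley groups over commutative rings. We show that over associative rings this assumption cannot be dropped, however large the rank.

The last step of the main proof follows that in the paper of E.\,I.~Bunina~\cite{B} on Chevalley groups over local rings without~$1/2$. There one starts from integral matrices of finite order, determines the images of the integral generators by linearizing relations modulo the radical, and recovers the remaining root elements from commutation conditions. Our rings have no useful radical, and $3$ need not be invertible either. We first construct a nil ideal in a commutative subring and linearize there. The device of pulling back elements $1+\nu$ with $\nu^2=0$ is taken from~\cite{GM,P2}, and the first such elements we use are bicyclic units, familiar from group rings~\cite{Se}. The unitary example rests on leading terms in free products of rings, in the manner of P.\,M.~Cohn~\cite{C} and V.\,N.~Gerasimov~\cite{Ge}.

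\section{Definitions and statement of results.}

Rings are associative with $1$, and direct factors may be zero. The unit group of a ring $B$ is $B^\times$. An element $g\in B$ is \emph{unipotent} if $g-1$ is nilpotent. We write $E_{ij}$ for the matrix units, $t_{ij}(r)=1+rE_{ij}$ for $i\ne j$, and $t_{ij}=t_{ij}(1)$. The $t_{ij}(r)$ generate $E_n(R)$. With $[g,h]=ghg^{-1}h^{-1}$ we have
\begin{equation}\label{st}
[t_{ij}(r),t_{jk}(s)]=t_{ik}(rs)\qquad(i,j,k\text{ distinct}).
\end{equation}

Two kinds of isomorphisms will occur.

{\bf Standard isomorphisms.} Let $R=R_+\times R_-$ and $B=B_+\times B_-$. Let $\alpha\colon M_n(R_+)\to B_+$ be a ring isomorphism and $\beta\colon M_n(R_-)\to B_-$ a ring anti-isomorphism. The isomorphism
$$
\GL_n(R)\to B^\times,\qquad (g_+,g_-)\mapsto(\alpha(g_+),\beta(g_-)^{-1})
$$
is called \emph{standard}.

{\bf Exceptional isomorphisms.} Call $\eps\in R$ \emph{admissible} if it is central, $\eps^2=0$, and $\eps r^2=\eps r$ for all $r\in R$. Then $\bar R=R/\mathrm{Ann}(\eps)$ is a Boolean ring, so it embeds in a power of~$\F_2$. In particular $2\eps=0$, and $\eps\ne0$ is possible only if $R$ maps onto~$\F_2$. Let $R_\eps$ be the set $R$ with the old multiplication and the addition
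$$
r\oplus s=r+s+\eps rs .
$$

The reduction $\SL_3(\Z/4)\to\SL_3(\F_2)$ is known to split~\cite{Sah}. Indeed, its kernel $\mathfrak{sl}_3(\F_2)$ is the Steinberg module, which is irreducible and projective. Fix a splitting and write it as $g\mapsto\tilde g+2c(g)$, where $\tilde g$ is the lift with entries $0,1$ and $c(g)\in M_3(\F_2)$. The entries of $c(g)$ are polynomials over $\F_2$ in the entries of~$g$, so $c$ is also defined on $\GL_3(\bar R)$. The product $\eps r$ depends only on the class $\bar r\in\bar R$, and we put
$$
\eta_\eps\colon\GL_3(R)\to\GL_3(R_\eps),\qquad \eta_\eps(g)=g+\eps\,c(\bar g).
$$
We check in Section~2 that $R_\eps$ is a ring and $\eta_\eps$ is an isomorphism. We call it \emph{exceptional}. For $\eps=0$ it is the identity.

For example, let $K$ be any $\F_2$-algebra with a homomorphism onto $\F_2$, and let $R=K\times\F_2\eps$ be the corresponding trivial square-zero extension. Then $R$ has characteristic $2$ and $R_\eps$ has characteristic~$4$.

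The main result is the following.

\begin{theorem}\label{main}
Let $R$ and $S$ be associative rings, $m\geqslant2$, and let $\theta\colon\GL_3(R)\to\GL_m(S)$ be an isomorphism. Then there are an admissible $\eps\in R$ and a standard isomorphism $\sigma\colon\GL_3(R_\eps)\to\GL_m(S)$ such that $\theta=\sigma\circ\eta_\eps$ on $E_3(R)$. The element $\eps$ is unique and is given by
$$
\theta(t_{13}(\eps))=1+(\theta(t_{13})-1)^2 .
$$
If $m\ne3$, or if $R$ does not map onto $\F_2$, then $\eps=0$.
\end{theorem}

Golubchik's theorem~\cite{G} says that for $n,m\geqslant4$ and arbitrary rings every isomorphism $\GL_n(R)\to\GL_m(S)$ agrees on $E_n(R)$ with a standard one. Together the two theorems give the complete answer.

\begin{corollary}
Let $n,m\geqslant3$. If $(n,m)\ne(3,3)$, then every isomorphism $\GL_n(R)\to\GL_m(S)$ agrees on $E_n(R)$ with a standard one. Further, $\GL_3(R)\cong\GL_3(S)$ if and only if $M_3(S)\cong M_3(R_+\times R_-^{\op})$ for some admissible $\eps\in R$ and some decomposition $R_\eps=R_+\times R_-$.
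\end{corollary}

The proof hardly uses the matrix structure of the target. Let $B$ be any ring and let $G$ be a group with $E_3(R)\subseteq G\subseteq\GL_3(R)$. A \emph{full embedding} is an injective homomorphism $\theta\colon G\to B^\times$ whose image contains all unipotent elements of~$B$. Theorem~\ref{main} will be deduced from a more general statement.

\begin{theorem}\label{full}
For every full embedding $\theta$ there are an admissible $\eps\in R$, a ring decomposition $B=B_1\times B_0$ and a standard isomorphism $\sigma\colon\GL_3(R_\eps)\to B_1^\times$ such that $\theta(g)=(\sigma(\eta_\eps(g)),1)$ for all $g\in E_3(R)$.
\end{theorem}

For a ring $A$ with involution put $U(A)=\{g\in A\mid g^*g=gg^*=1\}$. Fix a sign and let $J=\left(\begin{smallmatrix}0&1_n\\ \pm1_n&0\end{smallmatrix}\right)$. An involution of $R$ gives the involution $(g_{ij})^*=J^{-1}(g_{ji}^*)J$ of $M_{2n}(R)$. The \emph{hyperbolic unitary group} is $U_{2n}(R)=U(M_{2n}(R))$.

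\begin{theorem}\label{unit}
For either sign there are countable, additively torsion-free rings with involution $R_1,R_2,\dots$ such that all the groups $U_{2n}(R_n)$ are isomorphic, while for $m>n$ there is no unital ring homomorphism $M_{2m}(\Z)\to M_{2n}(R_n)$.
\end{theorem}

Thus the rings $M_{2n}(R_n)$ are pairwise non-isomorphic, and they remain so if direct factors are replaced by their opposites.

Theorems~\ref{main} and~\ref{full} are proved in Sections 2--7, and Theorem~\ref{unit} in Section~8.

\section{The exceptional isomorphisms.}

\begin{proposition}\label{exc}
Let $\eps\in R$ be admissible.

{\rm(a)} $R_\eps$ is a ring, $\eps$ is admissible in it, and $(R_\eps)_\eps=R$.

{\rm(b)} $\eta_\eps$ is an isomorphism. Its inverse is the exceptional isomorphism attached to $R_\eps$ and~$\eps$.

{\rm(c)} $\eta_\eps^{-1}(t_{ij}(r))=t_{ij}(r)\,g$, where $g$ is a product of $E_3(R)$-conjugates of $t_{13}(\eps r)$. Moreover, $\eta_\eps(E_3(R))=E_3(R_\eps)$.
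\end{proposition}

\begin{proof}
(a) The ring $\bar R$ is commutative and $\bar\eps=0$. Hence $\oplus$ is commutative, and with either bracketing
$$
r\oplus s\oplus t=r+s+t+\eps(rs+rt+st).
$$
The zero is $0$ and the negative of $r$ is $-r+\eps r$. Distributivity follows from $\eps(tr)(ts)=\eps trs$ and $\eps(rt)(st)=\eps rst$. Admissibility involves only the multiplication. Finally, $r\oplus\eps s=r+\eps s$, so $r\oplus s\oplus\eps rs=r+s$.

(b) Put $\omega(g,h)_{ij}=\sum_{k<l}g_{ik}h_{kj}g_{il}h_{lj}$. By the formula above, the matrix product over $R_\eps$ is
$$
g\star h=gh+\eps\,\omega(\bar g,\bar h).
$$
For $g,h\in\SL_3(\F_2)$ we have $\tilde g\tilde h=\widetilde{gh}+2\omega(g,h)$ over $\Z/4$. Since the splitting is a homomorphism,
$$
c(1)=0,\qquad c(gh)=c(g)h+gc(h)+\omega(g,h).
$$
These identities hold over every subring of a power of $\F_2$, in particular over~$\bar R$. They give $\eta_\eps(1)=1$ and $\eta_\eps(g)\star\eta_\eps(h)=\eta_\eps(gh)$. The rings $R$ and $R_\eps$ have the same quotient $\bar R$, so the map attached to $R_\eps$ is again $g\mapsto g+\eps c(\bar g)$. It is inverse to $\eta_\eps$ because $2\eps=0$.

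(c) Checking in each quotient $\F_2$, we find $c(t_{ij}(\bar r))=\bar r\,c(t_{ij})$. Therefore
$$
\eta_\eps^{-1}(t_{ij}(r))=t_{ij}(r)(1+\eps rd),\qquad d=t_{ij}^{-1}c(t_{ij})\in M_3(\F_2).
$$
The splitting has determinant $1$, so $d$ has trace zero. As $\mathfrak{sl}_3(\F_2)$ is irreducible, $d$ is a sum of $\SL_3(\F_2)$-conjugates of $E_{13}$. This proves the first assertion. The second follows by applying the first to both $R$ and~$R_\eps$.
\end{proof}

\section{Unipotence of the images of transvections.}

From now until the end of Section~7, $\theta\colon G\to B^\times$ is a full embedding. Let $T$ be the abelian group of all matrices $t_{13}(r)t_{23}(s)$. Put
$$
x_r=\theta(t_{13}(r))=1+a_r,\qquad y_r=\theta(t_{23}(r))=1+b_r,
$$
and omit the index when $r=1$. The signed permutation matrices of determinant $1$ lie in $E_3(R)$. Conjugation by them carries $t_{13}(r)$ to any $t_{ij}(r)$ and to any $t_{ij}(-r)$.

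\begin{lemma}\label{cent}
Let $g\in\GL_3(R)$.

{\rm(a)} If $g$ commutes with $t_{13}$, then $g$ normalizes $T$.

{\rm(b)} If $g$ centralizes $T$, then $g$ is uniquely of the form $\lambda t_{13}(r)t_{23}(s)$ with $\lambda$ a central unit of~$R$.

{\rm(c)} If $g$ commutes with $t_{13}$ and $t_{32}$, then $[g,t_{23}]=t_{13}(r)$ for some~$r$.

{\rm(d)} If $g$ commutes with all $t_{ij}$, $j\ne1$, or with all $t_{ij}$, $i\neq1$, then it commutes with all $t_{ij}$.
\end{lemma}

\begin{proof}
The matrix $g$ commutes with $t_{ij}$ exactly when $g_{ii}=g_{jj}$ and the off-diagonal entries of column $i$ and row $j$ vanish. The same is then true of $g^{-1}$. In (a), both $g$ and $g^{-1}$ are therefore upper triangular. In (b), $g=\lambda+pE_{13}+qE_{23}$ with $\lambda\in R^\times$, and commutation with all $t_{13}(r)$ makes $\lambda$ central. In (c), $g=\lambda+sE_{12}$ with $\lambda\in R^\times$, and $[g,t_{23}]=t_{13}(s\lambda^{-1})$. In (d), $g$ is a scalar matrix.
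\end{proof}

\begin{lemma}\label{cube}
We have $(y^2-1)^3=0$, and hence also $(x^2-1)^3=0$.
\end{lemma}

\begin{proof}
Let $h=\theta(\diag(-1,-1,1))$. Then $h^2=1$, and $hvh=v^{-1}$ for $v\in\langle x,y\rangle$. For such $v$ put
$$
\nu_v=(v-v^{-1})(1+h)=(1-h)(v-v^{-1}).
$$
All products $\nu_v\nu_w$ vanish, so $1+\nu_x=\theta(g)$ for some $g\in G$.

The matrices $t_{12}$ and $\diag(-1,1,-1)$ commute with $t_{13}$ and $\diag(-1,-1,1)$. Since $\theta$ is injective, they commute with $g$. Thus
$$
g=\begin{pmatrix}\lambda&p&r\\0&\lambda&0\\0&q&\mu\end{pmatrix},\qquad 2p=2q=0,
$$
and $g^{-1}$ has the same form. It follows that $t_{21}(2)\,g\,t_{21}(-2)=g+2rE_{23}$, whence
$$
g^{-1}t_{21}(2)\,g\,t_{21}(-2)=t_{23}(2\lambda^{-1}r).
$$
The image of the left side is $1+\nu_{xy^2}-\nu_x$. Consequently $y$ commutes with
$$
\nu_{xy^2}-\nu_x=(y^2-1)(x+x^{-1}y^{-2})(1+h).
$$
Since $hy-yh=(y^{-1}-y)h$, we obtain $(y^2-1)^2(x^2y^2+1)=0$. Conjugation by $\theta(t_{21}(-1))$ fixes $y$ and sends $x$ to $xy^{-1}$, so also $(y^2-1)^2(x^2+1)=0$. The difference of these two relations is $(y^2-1)^3x^2=0$.
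\end{proof}

\begin{proposition}\label{unip}
All elements of $\theta(T)$ are unipotent.
\end{proposition}

\begin{proof}
Let $\Lambda_0\subseteq B$ be the commutative Noetherian ring generated by $x^{\pm1},y^{\pm1}$. Suppose that $x-1$ is not nilpotent, and choose a minimal prime $\mathfrak p$ of $\Lambda_0$ not containing it. By Lemma~\ref{cube}, $x\equiv-1$ and $y\equiv\pm1$ modulo~$\mathfrak p$, and so $2\notin\mathfrak p$. Conjugation by $X=\theta(t_{12})$ is an automorphism of $\Lambda_0$ fixing $x$ and sending $y$ to $xy$. Applying it to $\mathfrak p$ if necessary, we may assume $y\equiv1$.

A minimal prime of a Noetherian ring is the annihilator of an element. So there is $p\in\Lambda_0$ with
$$
xp=-p,\qquad yp=p,\qquad 8p\ne0 .
$$
The element $p'=XpX^{-1}$ satisfies $yp'=-p'$, whence $2pp'=0$. Therefore $\nu=2pX$ has square zero. It commutes with $x$, and $y\nu=\nu=-\nu y$.

Write $1+\nu=\theta(g)$. Then $g$ commutes with $t_{13}$ and $t_{23}gt_{23}^{-1}=g^{-1}$. By Lemma~\ref{cent}(a), $g^2=[g,t_{23}]\in T$. So $t_{23}$ both centralizes and inverts $g^2$, which gives $g^4=1$. Then $4\nu=0$ and $8p=0$, a contradiction.

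Thus $x$ and $y$ are unipotent. By~\eqref{st}, $x_r$ is the product of a conjugate of $y$ and of $y^{-1}$, both lying in the abelian group $\theta(T)$. Hence $x_r$ is unipotent, and so are $y_s$ and $x_ry_s$.
\end{proof}

\section{Linearization of the relations.}

Let $\Lambda$ be the commutative subring of $B$ generated by $\theta(T)$, and let $N$ be its ideal generated by all $a_r$ and $b_r$. By Proposition~\ref{unip}, $N$ is nil. Conjugation by $\theta(t_{12}(k))$ and by $\theta(t_{21}(k))$, $k\in R$, gives automorphisms $\pi_k$ and $\pi'_k$ of $\Lambda$ preserving~$N$:
$$
\pi_k(x_r)=x_r,\quad \pi_k(y_r)=x_{kr}y_r;\qquad
\pi'_k(x_r)=x_ry_{kr},\quad \pi'_k(y_r)=y_r .
$$

For $\nu\in N$ the element $1+\nu$ is unipotent and centralizes $\theta(T)$. By Lemma~\ref{cent}(b),
\begin{equation}\label{dec}
1+\nu=\theta\bigl(\lambda\,t_{13}(\rho'(\nu))\,t_{23}(\rho(\nu))\bigr)
\end{equation}
for unique $\rho'(\nu),\rho(\nu)\in R$ and a unique central unit $\lambda$. The map $1+\nu\mapsto\rho(\nu)$ is a homomorphism from $1+N$ to the additive group of~$R$, and
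\begin{equation}\label{shift}
\pi_k(1+\nu)=(1+\nu)\,x_{k\rho(\nu)} .
\end{equation}

\begin{lemma}\label{triple}
For all $r,k,l\in R$ we have $2a_ka_l=a_ra_ka_l=0$ and $2b_kb_l=b_rb_kb_l=0$.
\end{lemma}

\begin{proof}
Let $d\in\Lambda$ be fixed by all $\pi_k$, and take $\nu=db$. By~\eqref{shift},
$\pi_k(1+\nu)\pi_l(1+\nu)=(1+\nu)\pi_{k+l}(1+\nu)$, that is,
$$
(1-d+dx_ky)(1-d+dx_ly)=(1-d+dy)(1-d+dx_kx_ly).
$$
Expanding and cancelling $y$, we get $d(1-d)a_ka_l=0$. Now take $d=-1$ and $d=a_r$, noting that $1-a_r$ is invertible. The relations for the $b_r$ follow by conjugation.
\end{proof}

Apply~\eqref{shift} to $\nu=a_rb_s$. We have $\pi_k(\nu)-\nu=a_ra_{ks}y_s$, and this element is annihilated by~$\nu$. Hence
\begin{equation}\label{key}
a_{k\rho(a_rb_s)}=a_ra_{ks}y_s .
\end{equation}

The next lemma removes the central factor in~\eqref{dec} in the cases we need.

\begin{lemma}\label{van}
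If $\zeta=a_rb_s$ is fixed by $\pi_1$ and $\pi'_1$, and $\zeta a=0$, then $\zeta=0$.
\end{lemma}

\begin{proof}
The invariance gives $\rho(\zeta)=\rho'(\zeta)=0$. So $1+\zeta=\theta(\lambda)$ for a central unit $\lambda$, and $\zeta$ commutes with $\theta(G)$. The set $\{g\in G\mid\zeta\theta(g)=\zeta\}$ is then a normal subgroup. It contains $t_{13}$, and hence all of $E_3(R)$ by~\eqref{st}.

Put $X=\theta(t_{12}(-r))$ and $\nu=(X-1)b_s$. In the ring generated by $X^{\pm1}$ and $y_s^{\pm1}$, the element $[X,y_s]-1=a_{-rs}$ is central and nilpotent. Modulo this element the ring is commutative, and $b_s$ is nilpotent. So $\nu$ is nilpotent, and $1+\nu=\theta(g)$ for some $g$ commuting with $t_{13}$.

Since $yXy^{-1}=Xx_r$, we have $y\nu y^{-1}=\nu+X\zeta=\nu+\zeta$. Also $\nu\zeta=0$. Therefore
$$
y(1+\nu)y^{-1}=(1+\nu)(1+\zeta),
$$
which means $\lambda=[g^{-1},t_{23}]$. This matrix lies in $T$ by Lemma~\ref{cent}(a), so $\lambda=1$.
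\end{proof}

We shall also use the symmetry between rows and columns. Let $w=E_{13}-E_{31}+E_{22}$. The map $g\mapsto w(g^{\mathsf t})^{-1}w^{-1}$ is an isomorphism $\GL_3(R^{\op})\to\GL_3(R)$ preserving the elementary subgroups. It sends $t_{13}(r)$ to $t_{13}(r)$ and $t_{23}(r)$ to $t_{12}(-r)$. Its composition with $\theta$ is a full embedding $\theta^{\op}$ for the ring $R^{\op}$, with the same elements~$a_r$.

\begin{proposition}\label{eps}
There is a unique $\eps=\eps(\theta)\in R$ with $a^2=a_\eps$. It is admissible, and $2a_\eps=aa_\eps=0$.
\end{proposition}

\begin{proof}
Uniqueness follows from the injectivity of $\theta$. Put $\eps=\rho(ab)$. By~\eqref{key}, $a_\eps=a^2y$.

Consider $\zeta=a_\eps b_s=a^2yb_s$. By Lemma~\ref{triple}, $\zeta a=0$ and $\pi_1(\zeta)=\zeta$. Since $\pi'_1(a)=a+xb$, the same lemma gives
$$
\pi'_1(\zeta)=(a^2+2axb+x^2b^2)\,yb_s=\zeta .
$$
So $\zeta=0$ by Lemma~\ref{van}. Thus $a^2N=0$ and $a_\eps=a^2$. In particular $2a_\eps=aa_\eps=0$.

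The elements $v\in\theta(T)$ with $(v-1)N=0$ form a subgroup which is stable under all $\pi_k,\pi'_k$ and contains $x_\eps$. It therefore contains all $y_{k\eps}$ and $x_{k\eps}$:
\begin{equation}\label{ann}
a_{k\eps}N=b_{k\eps}N=0\qquad(k\in R).
\end{equation}
We now specialize~\eqref{key}, each time using~\eqref{ann}. The case $r=s=1$ gives $aa_k=a_{k\eps}$. The cases $k=s=1$ and $k=r=1$ then give $\rho(a_rb)=r\eps$ and $\rho(ab_s)=s\eps$. Finally, the case $s=1$ gives
\begin{equation}\label{prod}
a_ra_k=a_{kr\eps},\qquad\text{and by conjugation}\qquad b_rb_k=b_{kr\eps}.
\end{equation}

The embedding $\theta^{\op}$ has the same $a_r$, hence the same~$\eps$. For it the identity $aa_k=a_{k\eps}$ reads $aa_k=a_{\eps k}$. So $\eps$ is central. Next, $a_{\eps^2}=aa_\eps=0$ and $a_{2\eps}=2a_\eps+a_\eps^2=0$, whence $\eps^2=2\eps=0$.

It remains to prove $\eps k^2=\eps k$. Applying $\pi'_k$ to $a^2=a_\eps$ gives $(a+xb_k)^2=a_\eps+b_{k\eps}$. By~\eqref{ann} and~\eqref{prod}, the left side equals $a_\eps+2ab_k+b_{k^2\eps}$. Hence
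$$
(1+ab_k)^2=1+2ab_k=1+b_{k\eps}-b_{k^2\eps}=y_{(k-k^2)\eps}.
$$
Comparing the values of $\rho$, we get $(k-k^2)\eps=2\rho(ab_k)=2k\eps=0$.
\end{proof}

\section{Removing the exceptional factor.}

\begin{lemma}\label{twist}
Let $\delta\in R$ be admissible and suppose $2a_\delta=aa_\delta=0$. Then $\theta'=\theta\circ\eta_\delta^{-1}$ is a full embedding for the ring $R_\delta$, and
$$
\theta'(t_{13}(\delta))=x_\delta,\qquad(\theta'(t_{13})-1)^2=a^2+a_\delta .
$$
\end{lemma}

\begin{proof}
We use Proposition~\ref{exc}(c). It shows that $\theta'$ is a full embedding and that $\theta'(t_{13}(r))=x_r$ whenever $\delta r=0$. It also shows that $x'=\theta'(t_{13})$ is the product of $x$ and of conjugates of $1+a_\delta$. Since $2a_\delta=0$, we get $2x'=2x$. In $R_\delta$ we have $1\oplus1=2+\delta$, so
$$
x'^2=x_{2+\delta}=x^2(1+a_\delta)=x^2+a_\delta .
$$
Thus $(x'-1)^2=x^2+a_\delta-2x+1=a^2+a_\delta$.
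\end{proof}

Take $\delta=\eps(\theta)$, which is allowed by Proposition~\ref{eps}. Then $(\theta'(t_{13})-1)^2=2a_\delta=0$, so $\eps(\theta')=0$. It therefore suffices to prove Theorem~\ref{full}, with $\eps=0$, for embeddings satisfying $\eps(\theta)=0$. We assume this until that proof is finished.

\section{The images of $t_{ij}(1)$.}

Put $u_{ij}=\theta(t_{ij})-1$.

\begin{proposition}\label{units}
There are two systems of $3\times3$ matrix units $(e_{ij})$ and $(f_{ij})$ in $B$, possibly zero, which annihilate each other and satisfy $u_{ij}=e_{ij}-f_{ji}$.
\end{proposition}

\begin{proof}
We have $a^2=b^2=0$. Hence $ab$ satisfies the hypotheses of Lemma~\ref{van}, and $u_{13}u_{23}=ab=0$. The same argument for $\theta^{\op}$ gives $u_{13}u_{12}=0$. Note that $\theta(t_{ij}(-1))=1-u_{ij}$. Conjugating by signed permutation matrices, we obtain
\begin{equation}\label{zero}
u_{ij}u_{pq}=0\quad\text{if }i=p\text{ or }j=q .
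\end{equation}
For distinct $i,j,k$, the relation $t_{ij}t_{jk}=t_{ik}t_{jk}t_{ij}$ now becomes $u_{ik}=u_{ij}u_{jk}-u_{jk}u_{ij}$. Define
$$
e_{ik}=u_{ij}u_{jk}=u_{ik}+u_{jk}u_{ij},\qquad
f_{ki}=u_{jk}u_{ij}=u_{ij}u_{jk}-u_{ik}.
$$
Then $u_{ik}=e_{ik}-f_{ki}$. Applying~\eqref{zero} to one or the other expression for $e_{ik}$, we find
$$
e_{ik}u_{pq}=0\ \ (p\ne k),\qquad u_{pq}e_{ik}=0\ \ (q\ne i),\qquad e_{ik}u_{kj}=e_{ij}.
$$

Consider $f_{rp}=u_{qr}u_{pq}=u_{pq}u_{qr}-u_{pr}$. One of $q,p$ differs from $k$, so $e_{ik}f_{rp}=0$. One of $q,r$ differs from $i$, so $f_{rp}e_{ik}=0$. Consequently $e_{ik}e_{pq}=e_{ik}u_{pq}$. This product is zero for $p\ne k$, and $e_{ik}e_{kj}=e_{ij}$.

Put $e_{ii}=e_{ik}e_{ki}$. This does not depend on $k\neq i$, because $e_{ik}e_{ki}=e_{ij}e_{jk}e_{ki}=e_{ij}e_{ji}$. We have $e_{ii}e_{ij}=e_{ik}e_{kj}=e_{ij}$ and $e_{ji}e_{ii}=e_{jk}e_{ki}=e_{ji}$, and the remaining relations of matrix units follow at once.

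The elements $-u_{ij}$ satisfy in $B^{\op}$ the relations just used for the $u_{ij}$. So the same argument extends the $f_{ki}$ to a system of matrix units.
\end{proof}

\begin{proposition}\label{central}
The idempotents $e=\sum e_{ii}$, $f=\sum f_{ii}$ and $o=1-e-f$ are central in~$B$.
\end{proposition}

\begin{proof}
It suffices to prove $pBq=qBp=0$ for the pairs
$$
(p,q)=(e_{11},o),\quad(e_{11},f_{11}),\quad(o,f_{11}).
$$
Let $\nu\in pBq$. Then $\nu^2=0$, so $1+\nu\in\theta(G)$. For $j\ne1$ we have $u_{ij}p=qu_{ij}=0$, so $\nu$ commutes with $u_{ij}$. By Lemma~\ref{cent}(d), $u_{21}\nu=\nu u_{21}$. Multiplying on the left by $p$ and using $pu_{21}=0$, we see that both sides vanish. If $p=e_{11}$, then $\nu=u_{12}u_{21}\nu=0$. If $q=f_{11}$, then $\nu=\nu u_{21}u_{12}=0$.

An element $\nu\in qBp$ commutes with all $u_{ij}$, $i\ne1$, and hence, as before, with $u_{12}$. Since $u_{12}p=0$, we get $u_{12}\nu=\nu u_{12}=0$. Then $\nu=\nu u_{12}u_{21}=0$ if $p=e_{11}$, and $\nu=u_{21}u_{12}\nu=0$ if $q=f_{11}$.
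\end{proof}

\section{The images of $t_{ij}(r)$. Proof of the main theorem.}

\begin{proof}[Proof of Theorem~\ref{full}]
By Propositions~\ref{units} and~\ref{central},
$$
B=M_3(S_+)\times M_3(S_-)\times B_0,\qquad\theta(t_{ij})=(t_{ij},\,t_{ji}(-1),\,1)
$$
for some rings $S_\pm$. Put $S'=S_+\times S_-^{\op}$. Composing $\theta$ with the inverse transpose on the second factor, we obtain an injective homomorphism
$$
\psi\colon G\to\GL_3(S')\times B_0^\times,\qquad\psi(t_{ij})=(t_{ij},1).
$$
Its image contains every $(t_{ij}(s),1)$, since these correspond to unipotent elements of~$B$.

The matrix $t_{12}(r)$ commutes with $t_{13}$ and $t_{32}$, and $[t_{12}(r),t_{23}]=t_{13}(r)$. Lemma~\ref{cent}(c), applied over $S'$, gives $\psi(t_{13}(r))=(t_{13}(\varphi(r)),1)$ for some map $\varphi\colon R\to S'$. Conjugating by signed permutation matrices, we get
$$
\psi(t_{ij}(r))=(t_{ij}(\varphi(r)),1)\quad\text{for all }i\ne j .
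$$
The map $\varphi$ is additive, injective and unital, and it is multiplicative by~\eqref{st}.

Given $s\in S'$, choose $g\in G$ with $\psi(g)=(t_{12}(s),1)$. Then $g$ commutes with $t_{13}$ and $t_{32}$. Lemma~\ref{cent}(c), now over $R$, gives $[g,t_{23}]=t_{13}(r)$, and then $\varphi(r)=s$. So $\varphi$ is a ring isomorphism.

Thus $R=R_+\times R_-$ with $R_+\cong S_+$ and $R_-\cong S_-^{\op}$. Let $\alpha$ apply $\varphi$ to the entries of a matrix over $R_+$, and let $\beta$ apply $\varphi$ to the entries of a matrix over $R_-$ and transpose it. These maps define the required standard isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{full} to $B=M_m(S)$. The factor $B_0$ has the form $M_m(S_0)$. The preimage of $B_0^\times$ centralizes $E_3(R)$, so it consists of central scalars and is abelian. As $m\geqslant2$, this forces $S_0=0$. Hence $\theta=\sigma\circ\eta_\eps$ on $E_3(R)$, with $\eps=\eps(\theta)$.

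Suppose that also $\theta=\sigma'\circ\eta_\delta$ on $E_3(R)$, with $\delta$ admissible and $\sigma'$ standard. The elements $\sigma'(t_{13}(r))-1$ depend additively on $r\in R_\delta$, and their pairwise products vanish. So Lemma~\ref{twist} applies to $\sigma'$ and $R_\delta$. By Proposition~\ref{exc}(b), it yields $(\theta(t_{13})-1)^2=\theta(t_{13}(\delta))-1$. Therefore $\delta=\eps(\theta)$.

If $\eps\ne0$, then $R$ and $R_\eps$ map onto $\F_2$. So $M_m(S)\cong M_3(R_+\times R_-^{\op})$ maps onto $M_3(\F_2)$. Then $m$ divides $3$, that is, $m=3$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The case $n=3$ is Theorem~\ref{main}, and the case $n,m\geqslant4$ is~\cite{G}. If $n\geqslant4$ and $m=3$, Theorem~\ref{main} applied to the inverse isomorphism shows that $M_3(S)\cong M_n(R')$ for some ring~$R'$, so~\cite{G} applies again. The last assertion follows from Theorem~\ref{main}, because standard and exceptional isomorphisms are defined on the whole general linear group.
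\end{proof}

\section{Unitary groups. Proof of Theorem~\ref{unit}.}

The argument of Section~3 started from units $1+\nu_v$ which exist already in an integral group ring. Such a ring has no nontrivial \emph{unitary} units, and this is the source of the example.

A \emph{marked group} is a group $\Gamma$ with a chosen central element $z$ of order two. Homomorphisms of marked groups must preserve~$z$. We write $*_z$ for the free product amalgamated over~$\langle z\rangle$.

Let $C=\Z\Gamma/(1+z)$, with the involution $\gamma^*=\gamma^{-1}$. A transversal of $\langle z\rangle$ containing $1$ is a $\Z$-basis of~$C$. Let $\tau$ be the coefficient of~$1$. Then $\tau(cd)=\tau(dc)$, and $\tau(c^*c)$ is the sum of the squares of the coefficients of~$c$. In particular $U(C)=\Gamma$.

Let $P=M_{2n}(\Z)$ with the involution of Section~1. Let $A=A_n(\Gamma)$ be the free product of the rings $P$ and $C$ over~$\Z$, with the induced involution. Both factors have $\Z$-bases containing~$1$, so $A$ has a $\Z$-basis of alternating words in the other basis elements. Hence $A$ embeds in $A_\Q=P_\Q*_\Q C_\Q$, and $A\cap C_\Q=C$. We mark $U(A)$ by~$-1$.

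\begin{proposition}\label{free}
There is a marked subgroup $K$ with $U(A)=\Gamma*_zK$.
\end{proposition}

\begin{proof}
Let $P^0\subset P_\Q$ and $C^0\subset C_\Q$ be the kernels of the matrix trace and of~$\tau$. Both are stable under the involution, and
$$
A_\Q=\Q\oplus\bigoplus_{d\geqslant1}(W_d^P\oplus W_d^C),
$$
where $W_d^P=P^0\otimes C^0\otimes\cdots$ and $W_d^C=C^0\otimes P^0\otimes\cdots$ have $d$ alternating factors. This defines the degree and the top component of a nonzero element. Put
$$
\mathcal G=\{u\in A_\Q\mid u^*u=uu^*\in\Q^\times\}.
$$

\emph{Step 1.} Let $u\in\mathcal G$ have degree $d\geqslant1$ and top component $p+q$, where $p\in W_d^P$ and $q\in W_d^C$. The component of degree $2d$ of $u^*u$ is $p^*\otimes q+q^*\otimes p$, and it must vanish. Its two terms end in factors of different kinds, so $p=0$ or $q=0$. We may therefore say that $u$ \emph{begins} with $P$ or with $C$, and likewise that it \emph{ends} with $P$ or with~$C$.

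\emph{Step 2.} Suppose that $u$ begins with $C$. We claim that $u=cv$, where $c\in\mathcal G\cap C_\Q$ and $v$ is a scalar or begins with~$P$.

Choose bases of $P^0$ and $C^0$. Write $u=\sum c_ww$, where $c_w\in C_\Q$ and $w$ runs over the basis words that are empty or begin with~$P$. The greatest length of a word with $c_w\ne0$ is $d-1$. The component of degree $2d-1$ of $u^*u$ is
$$
\sum_{|w|=|w'|=d-1}w^*\otimes\bigl(c_w^*c_{w'}-\tau(c_w^*c_{w'})\bigr)\otimes w' .
$$
It vanishes, so all these products $c_w^*c_{w'}$ are rational. Choose a nonzero $c=c_w$ with $|w|=d-1$. Then $c^*c=\mu$ is a positive rational number. The element $\mu-cc^*$ is self-adjoint and $\tau((\mu-cc^*)^2)=0$, so $cc^*=\mu$ and $c\in\mathcal G$. In $v=c^{-1}u$ the words of length $d-1$ have rational coefficients, not all zero. By Step~1, this proves the claim.

\emph{Step 3.} Pass to $\bar{\mathcal G}=\mathcal G/\Q^\times$ and its subgroup $\Delta=(\mathcal G\cap C_\Q)/\Q^\times$. Here $u^{-1}=u^*$, so inversion interchanges beginnings and ends. Call a product $uv$ of nontrivial elements \emph{reduced} if the end of $u$ and the beginning of $v$ are of different kinds. In that case the top component of $uv$ is the tensor product of those of $u$ and~$v$.

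Call $u\ne1$ \emph{irreducible} if it is not a reduced product. By Step~2, an irreducible element that begins or ends with $C$ lies in $\Delta$. Let $H$ consist of $1$ and the irreducible elements that begin and end with~$P$. Then $H^{-1}=H$. By induction on the degree, every nontrivial element of $\bar{\mathcal G}$ is an alternating product of nontrivial elements of $H$ and~$\Delta$. Conversely, every such product is nontrivial.

We show that $H$ is a subgroup. Suppose that $h,h'\in H$ and $hh'\notin H$. Then $h,h'\ne1$ and $hh'=v\delta w$, where $1\ne\delta\in\Delta$, the element $v$ is trivial or ends with~$P$, and $w$ is trivial or begins with~$P$. Put $v_1=h^{-1}v$ and $w_1=wh'^{-1}$. If $w_1$ began with $C$, then $h'^{-1}=w^{-1}w_1$ would begin with $C$ or be a reduced product, which is impossible. So $w_1$ is trivial or begins with~$P$. In the same way $v_1$ is trivial or ends with~$P$. Then $v_1\delta w_1\ne1$, although $v_1\delta w_1=h^{-1}hh'h'^{-1}=1$. This contradiction shows that $H$ is a subgroup, and therefore $\bar{\mathcal G}=H*\Delta$.

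\emph{Step 4.} The group $U(A)/\{\pm1\}$ embeds in $\bar{\mathcal G}$. Its intersection with $\Delta$ is $U(C)/\{\pm1\}=\Gamma/\langle z\rangle$. By the Kurosh subgroup theorem, this intersection is a free factor of $U(A)/\{\pm1\}$. Take for $K$ the preimage in $U(A)$ of a complementary free factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
The functors $F_n(\Gamma)=U(A_n(\Gamma))$ on marked groups commute with direct limits, because $A_n$ does and unitarity is expressed by two equations. Let $\Phi(\Gamma)$ be the free product, amalgamated over $\langle z\rangle$, of a countably infinite number of copies of each $F_n(\Gamma)$, $n\geqslant1$. The functor $\Phi$ also commutes with direct limits, and it preserves countability.

Start with $\Gamma_0=\langle z\rangle$ and the unique marked homomorphism $\Gamma_0\to\Phi(\Gamma_0)$. Applying $\Phi$ repeatedly gives a sequence
$$
\Gamma_0\to\Phi(\Gamma_0)\to\Phi^2(\Gamma_0)\to\cdots .
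$$
Its direct limit $\Gamma$ is a countable marked group with $\Gamma\cong\Phi(\Gamma)$.

By Proposition~\ref{free}, $F_n(\Gamma)=\Gamma*_zK_n$. So $\Gamma\cong\Phi(\Gamma)$ is an amalgamated product in which each $K_n$ occurs infinitely often. One more copy of $K_n$ does not change the isomorphism type. Hence
$$
U(A_n(\Gamma))=\Gamma*_zK_n\cong\Gamma\qquad\text{for all }n .
$$

Let $R_n$ be the centralizer of $P=M_{2n}(\Z)$ in $A_n(\Gamma)$. It is countable, torsion-free and stable under the involution. Moreover $A_n(\Gamma)=P\otimes R_n=M_{2n}(R_n)$ as rings with involution. Thus $U_{2n}(R_n)\cong\Gamma$ for all~$n$.

Finally, reduction of $P$ modulo $2$ and the homomorphism $C\to\F_2$, $\gamma\mapsto1$, define a ring homomorphism $M_{2n}(R_n)\to M_{2n}(\F_2)$. For $m>n$ there is no unital homomorphism $M_{2m}(\Z)\to M_{2n}(\F_2)$, and hence none into $M_{2n}(R_n)$.
\end{proof}

\end{document}
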